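# Equality is undecidable in the enriched effect calculus and in affine logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The enriched effect calculus (EEC) of Egger, Møgelberg and Simpson is simply typed, has no recursion, and has decidable type inhabitation. We prove that its βη-equality is nevertheless undecidable, even at one fixed type. The same construction shows that equivalence of proofs is undecidable in propositional intuitionistic affine logic, where provability is decidable. We also locate the cause: equality in EEC becomes decidable as soon as either of the two additive units is absent.

## 1. Introduction

EEC [1, 2] extends Moggi's computational metalanguage and Levy's call-by-push-value with linear connectives. It is a target for linear-use continuation-passing [1] and state-passing [3] translations. These translations are fully complete, so they turn equations between programs into βη-equations of EEC. We ask whether the equations of EEC can be decided.

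**Previous results.** Equality is decidable in the neighbouring systems.

- For the simply typed λ-calculus with sums, this is due to Ghani [4] (see also [5]). Scherer [6] added the empty type.
- For free categories with finite products and coproducts, including both units, it is due to Cockett and Seely [7]. Cockett and Santocanale [8] gave a polynomial algorithm, and Heijltjes [9] gave canonical proof nets.
- Proof equivalence is decidable in multiplicative-additive linear logic [10], and PSPACE-complete in multiplicative linear logic with units [11].

The undecidability results nearest to EEC have causes that EEC lacks. In the free locally cartesian closed category [12], equations can be assumed as hypotheses. In full linear logic, undecidability of proof equivalence can be inherited through ⊤ from undecidability of provability [13]. (I recall this observation from work of Di Guardia and Laurent, and do not use it.) That argument says nothing about EEC, or about affine logic, whose provability is decidable [14, 15]. To my knowledge, the equality problem was unsettled for both.

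**New results.** Write ⊤ and 0 for the terminal and initial computation types, denoted $\underline 1$ and $\underline 0$ in [1].

**Theorem 1.** For every finitely presented monoid $M$ there are an EEC context $\Gamma$, a type $A$, and a computable map $u\mapsto t_u$ from words to terms, such that
$$\Gamma\vdash t_u=t_v:A \iff u=v \text{ in } M.$$
Only atoms and the connectives $\to,\multimap,\Rightarrow,\&,\top,0$ are used. Hence equality in EEC is $\Sigma^0_1$-complete, even when the context, the type and one of the two terms are fixed.

**Theorem 2.** The terms $t_u$ and $t_v$ are equal in intuitionistic affine logic if and only if $u=v$ in $M$. Hence βη-equivalence of proofs in propositional intuitionistic affine logic is $\Sigma^0_1$-complete. Every equational theory between EEC and affine logic is undecidable.

**Theorem 3.** Equality in EEC is decidable for judgements whose types do not contain ⊤, and for judgements whose types do not contain 0. Type inhabitation is decidable for all of EEC.

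So neither EEC nor affine logic has computable canonical forms for its proofs. Neither has a computable translation that preserves and reflects equality into a calculus with decidable equality, such as the λ-calculus with sums.

**The idea.** No equations are assumed, so the computation must come from the η-laws. We encode a two-stack machine. Each stack is a term whose innermost subterm mentions a variable naming the control state. This variable is bound by one of two *registers*, and a register can be reused only when its variable no longer occurs.

When the registers hold two adjacent states, the laws for the units allow each stack to make the corresponding move. The old state can be released only after both stacks have moved. Variable scope therefore synchronises the stacks. A presheaf model shows that nothing else can happen.

## 2. The calculus

We recall the *core* of EEC. Its value types $A,B$ and computation types $C,D$ are
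$$A::=\alpha\mid 1\mid A\times B\mid A\to B\mid C\multimap D,$$
$$C::=\gamma\mid\top\mid C\,\&\,D\mid A\Rightarrow C\mid 0\mid C\oplus D\mid\ !A\otimes C.$$
The full calculus [1, §2] also has $I$ and $!A$, and allows computation types as value types. **Equality always means provable equality in the full calculus.**

There are value terms $\Gamma\vdash a:A$ and linear terms $\Gamma\mid z:C\vdash t:D$. Value terms are those of the λ-calculus with products, together with $\lambda^\circ z.t:C\multimap D$. They have no free linear variable. The linear terms are:

- the variable $z$, and $\langle\rangle:\top$;
- pairs $\langle t,u\rangle:C\,\&\,D$, whose components share $z$, and their projections;
- abstractions $\lambda x.t:A\Rightarrow C$, and applications $t\,a$;
- applications $a[t]:D$, for $a:C\multimap D$ and $t:C$;
- the injections $\mathrm{inl}\,t$, $\mathrm{inr}\,t$ and $!a\otimes t$;
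- eliminations $\mathrm{match}\ t\ \{t_j\}$ of the *positive* types $0$, $\oplus$, $\otimes$.

These eliminations have zero, two and one branches respectively. Each branch rebinds $z$, and the $\otimes$-branch also binds a value variable. We write $?(t)$ for $\mathrm{match}\ t\ \{\}$.

Equality is the congruence generated by β and η for every connective. For positive types these laws imply
$$u[\,\mathrm{match}\ t\ \{t_j\}\,/z]=\mathrm{match}\ t\ \{u[t_j/z]\}.\tag{1}$$
The η-law for 0 is
$$u[t/z]=\ ?(t)\qquad\text{for } t:0 \text{ and } \Gamma\mid z:0\vdash u:D.\tag{2}$$

We use two published facts.

**Fact A (models; [2], [1, §7]).** Let $\mathcal V$ be cartesian closed. Let $\mathcal C$ be a $\mathcal V$-enriched category with enriched finite products, finite coproducts, powers and copowers, and with a chosen object $I$. Then EEC is soundly interpreted in $(\mathcal V,\mathcal C)$. The connectives $\multimap$, $\Rightarrow$ and $\otimes$ denote hom-objects, powers and copowers. The choice of $I$ will not matter here.

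**Fact B (self-translation; [1, §5]).** Take a computation atom as result type. The linear-use CPS translation of EEC into itself is computable. It induces a bijection between the equality classes of terms of a judgement and those of the translated judgement.

Its defining clauses show that, if the result atom is fresh, it produces core terms. They also show that the translation of a type contains ⊤ exactly when the type contains 0, and conversely.

**Coslice models.** Let $\mathcal V$ be a presheaf category and $P\in\mathcal V$. The coslice $P/\mathcal V$ is the category of algebras of the exception monad $P+(-)$, and is a model. Its objects are presheaves equipped with a *structure map* from $P$. Its hom-objects consist of the functions commuting with structure maps. Products and powers are computed in $\mathcal V$. The initial object is $P$, so $?$ denotes the structure map. Coproducts and copowers are given by pushouts.

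A finite product of models over the same $\mathcal V$ is again a model. Its hom-objects are the products of those of the factors.

## 3. Two-stack machines

Let $\Sigma$ be a finite alphabet in which each letter $\ell$ has a parity $p(\ell)\in\{0,1\}$. A word is *alternating* if adjacent letters have different parities. An *$(r,s)$-word* is an alternating word of length congruent to $s-r$ modulo 2 whose first letter, if any, has parity $r$. Its last letter, if any, has parity $1-s$. The empty word is $\varepsilon$.

A *machine* has a finite set $Q$ of states, parities $p_1(q),p_2(q)$ for each state, and a set of transitions $\tau=(q,q',\ell_1,\ell_2)$. We require the following.

- In each transition $q\ne q'$, and different transitions have different sets $\{q,q'\}$.
- For $i=1,2$, either $\ell_i=\varepsilon$ and $p_i(q')=p_i(q)$, or $\ell_i$ is a letter of parity $p_i(q)$ and $p_i(q')=1-p_i(q)$.

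A *configuration* is a triple $\kappa=(q,\sigma_1,\sigma_2)$ in which $\sigma_i$ is a $(0,p_i(q))$-word. The transition $\tau$ *joins* $(q,\sigma_1,\sigma_2)$ and $(q',\sigma_1\ell_1,\sigma_2\ell_2)$. This defines an undirected graph on configurations. Write $\sim$ for connectedness in it.

**Lemma 4.** For each finitely presented monoid $M$ there are a machine and a computable map $u\mapsto\kappa_u$ such that $\kappa_u\sim\kappa_v$ if and only if $u=v$ in $M$. In that case $\kappa_u$ and $\kappa_v$ are connected by a walk of even length.

*Proof.* Let $\Sigma$ consist of the generators, with parity 0, and a new letter $\#$ with parity 1. Let $\hat u$ be $u$ with $\#$ inserted after each letter.

Consider the following rules $(u_1,u_2;v_1,v_2)$:

- $(l,\varepsilon;r,\varepsilon)$ for each defining relation $l=r$;
- $(g,\varepsilon;\varepsilon,g)$ for each generator $g$;
- the trivial rule $(\varepsilon,\varepsilon;\varepsilon,\varepsilon)$.

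Take a state $h$ with both parities 0. For each rule, attach a cycle through $h$ whose other states are new. The cycle pops $\hat u_1$ and $\hat u_2$ from the two stacks, one letter at a time. It then pushes $\hat v_1$ and $\hat v_2$, and finally makes three moves that change neither stack. A pop is a transition traversed backwards. The parities of the new states are determined, and they return to 0 at $h$.

Put $\kappa_u=(h,\hat u,\varepsilon)$. Each transition is a partial bijection on configurations, so a shortest walk never immediately reverses a transition. A shortest walk between configurations with state $h$ therefore consists of complete traversals of cycles.

A traversal replaces the suffixes $\hat u_i$ by $\hat v_i$, or conversely. Applied to $(h,\hat w_1,\hat w_2)$, it preserves the value in $M$ of $w_1$ followed by the reversal of $w_2$. So $\kappa_u\sim\kappa_v$ implies $u=v$ in $M$.

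Conversely, rules of the second kind expose any position of the word, so any relation can be applied there. The trivial rule gives a closed walk of length three at $\kappa_u$, which lets us make the length even. ∎

## 4. Encoding a machine

Fix a machine. Take value atoms $X$ and $Y_q$ for $q\in Q$. Take computation atoms $S$, $R$, $Z_{i,r}$ and $T_{i,\ell}$ for $i\in\{1,2\}$, $r\in\{0,1\}$ and $\ell\in\Sigma$.

The context $\Gamma$ has the following variables. In the last two lines, $\tau=(q,q',\ell_1,\ell_2)$ ranges over transitions.
$$\begin{aligned}
\mathsf{end}_{i,q}&: Y_q\to(\top\multimap Z_{i,p_i(q)})\\
\mathsf{push}_{i,\ell}&: \big(Z_{i,1-p(\ell)}\ \&\ (X\Rightarrow T_{i,\ell})\big)\multimap Z_{i,p(\ell)}\\
\mathsf{reg}_q&: (Y_q\Rightarrow 0)\multimap R\\
c&: X\to(S\multimap 0)\\
c_\tau&: Y_q\to Y_{q'}\to(S\multimap 0)\\
d_{i,\tau}&: Y_q\to Y_{q'}\to(\top\multimap T_{i,\ell_i})\qquad\text{if }\ell_i\neq\varepsilon .
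\end{aligned}$$

**Stacks.** For an $(r,p_i(q))$-word $\sigma$, define $\Gamma,y:Y_q\mid z:S\vdash \mathrm{st}_{i,q}(\sigma,y):Z_{i,r}$ by
$$\begin{aligned}
\mathrm{st}_{i,q}(\varepsilon,y)&=\mathsf{end}_{i,q}\,y\,[\langle\rangle],\\
\mathrm{st}_{i,q}(\ell\sigma,y)&=\mathsf{push}_{i,\ell}\big[\langle\,\mathrm{st}_{i,q}(\sigma,y),\ \lambda x.\,?(c\,x\,[z])\,\rangle\big].
\end{aligned}$$
The top of the stack is innermost. Put $\mathrm{Conf}=S\multimap(Z_{1,0}\,\&\,Z_{2,0})$. For $\kappa=(q,\sigma_1,\sigma_2)$ put
$$\lceil\kappa\rceil(y)=\lambda^\circ z.\langle\mathrm{st}_{1,q}(\sigma_1,y),\mathrm{st}_{2,q}(\sigma_2,y)\rangle:\mathrm{Conf}.$$

**Registers.** Put $KA=(A\Rightarrow0)\multimap R$, a type of linearly used continuations. For a value term $a:A$, define two terms of type $KA$:
$$\nu_q y.\,a=\lambda^\circ k.\,\mathsf{reg}_q[\lambda y.\,k\,a],\qquad \mathrm{ret}\,a=\lambda^\circ k.\,?(k\,a).$$
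The first binds $y:Y_q$ in $a$. For a configuration $\kappa$ with state $q$, define two terms of type $KK\mathrm{Conf}$:
$$\mathrm{outer}(\kappa)=\nu_q y.\,\mathrm{ret}\,\lceil\kappa\rceil(y),\qquad \mathrm{inner}(\kappa)=\mathrm{ret}\,(\nu_q y.\,\lceil\kappa\rceil(y)).$$

**Lemma 5.**

(a) If $y$ is not free in $a$, then $\nu_q y.a=\mathrm{ret}\,a$.

(b) Suppose $\Theta\mid z:S\vdash t:0$ and $\Theta\mid z':\top\vdash b:D$. Then $\Theta\mid z:S\vdash b[\langle\rangle/z']=\ ?(t):D$.

*Proof.* For (a), apply (2) to $u=\mathsf{reg}_q[\lambda y.z]$, substituting $k\,a$ for $z:0$. For (b), the term $b[\langle\rangle/z']$ can also be typed with a linear variable of type 0, which does not occur in it. Apply (2). ∎

Part (b) is the uniqueness of "disconnects" of [8].

**Lemma 6.** If a transition joins $\kappa$ and $\kappa'$, then $\mathrm{outer}(\kappa)=\mathrm{inner}(\kappa')$ and $\mathrm{inner}(\kappa)=\mathrm{outer}(\kappa')$.

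*Proof.* Let the transition be $\tau=(q,q',\ell_1,\ell_2)$, with $\kappa$ in state $q$. Work in the context $\Gamma,y:Y_q,y':Y_{q'}$. We claim that
$$\mathrm{st}_{i,q}(\varepsilon,y)=\ ?(c_\tau\,y\,y'\,[z])=\mathrm{st}_{i,q'}(\ell_i,y').$$
The first equation is Lemma 5(b), and so is the second if $\ell_i=\varepsilon$.

If $\ell_i$ is a letter, Lemma 5(b) gives $?(c\,x\,[z])=d_{i,\tau}\,y\,y'[\langle\rangle]$ under the binder $x$. Hence
$$\mathrm{st}_{i,q'}(\ell_i,y')=\mathsf{push}_{i,\ell_i}\big[\langle\,\mathsf{end}_{i,q'}\,y'[\langle\rangle],\ \lambda x.\,d_{i,\tau}\,y\,y'[\langle\rangle]\,\rangle\big].$$
The right side has the form $b[\langle\rangle/z']$, so Lemma 5(b) proves the claim.

By congruence, $\lceil\kappa\rceil(y)=\lceil\kappa'\rceil(y')$. Using Lemma 5(a) twice,
$$\mathrm{outer}(\kappa)=\nu_q y.\,\nu_{q'}y'.\,\lceil\kappa\rceil(y)=\nu_q y.\,\nu_{q'}y'.\,\lceil\kappa'\rceil(y')=\mathrm{inner}(\kappa').$$
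Binding $y$ and $y'$ in the opposite order gives the other equation. ∎

Consequently, configurations connected by a walk of even length have equal outer terms.

## 5. A separating model

**Proposition 7.** If $\kappa\not\sim\kappa_0$, then $\mathrm{outer}(\kappa)\ne\mathrm{outer}(\kappa_0)$.

We construct a model in which the two terms differ.

### 5.1 Worlds and value atoms

A *world* is a subset $w$ of $Q\cup\{*\}$, where $*$ is new. Let $\mathcal V$ be the category of functors from worlds, ordered by inclusion, to sets. We call the maps induced by inclusions *restrictions*.

Put $\|w\|=|w|$ if $*\notin w$, and $\|w\|=\infty$ otherwise. A world is *small* if $\|w\|\le2$, and *large* otherwise. The *edge* of a transition $(q,q',\ell_1,\ell_2)$ is the world $\{q,q'\}$.

For $s\in Q\cup\{*\}$, let $Y_s(w)$ be a singleton if $s\in w$ and empty otherwise. This interprets the atoms $Y_q$, and we interpret $X$ as $Y_*$. By the Yoneda lemma,
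$$U^{Y_s}(w)=U(w\cup\{s\})\tag{3}$$
for every $U\in\mathcal V$. The constant-function map $U\to U^{Y_s}$ is restriction.

Define $P(w)\subseteq\{\circ,\bullet\}$ by
$$\circ\in P(w)\iff *\in w,\qquad \bullet\in P(w)\iff w\text{ includes an edge}.$$
For $j=0,1,2$, let $O_j(w)=\{0,1\}$ if $\|w\|\le j$, and let $O_j(w)$ be a singleton otherwise. Restrictions between copies of $\{0,1\}$ are identities. Our model is
$$\mathcal C=(P/\mathcal V)\times(O_1/\mathcal V)\times(O_2/\mathcal V).$$
The first factor will observe the stacks. The other two will observe the registers.

### 5.2 The stack factor

In $P/\mathcal V$, let $R$ be terminal. Let $S=P+1$, the free object on one generator $g$. Evaluation at $g$ identifies the hom-object from $S$ to any $D$ with $D$.

Let $T_{i,\ell}$ be the following quotient of $P$. If $w$ includes the edge of a transition with $\ell_i=\ell$, then $T_{i,\ell}(w)$ is a singleton. Otherwise it is $P(w)$.

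Define $Z_{i,r}(w)$ by cases.

- If $w$ is small and not an edge, it is the set of pairs $(q,\sigma)$ with $q\in w$ and $\sigma$ an $(r,p_i(q))$-word.
- If $w$ is the edge of $(q,q',\ell_1,\ell_2)$, it is the set of alternating words whose first letter, if any, has parity $r$, and whose last letter, if any, is not $\ell_i$.
- If $w$ is large, it is a singleton.

Restriction from a one-element world to an edge sends $(q,\sigma)$ to $\mathrm{red}(\sigma)$, where $\mathrm{red}$ deletes the last letter if that letter is $\ell_i$. Adjacent letters differ, so the result does not end in $\ell_i$. All other restrictions are inclusions or maps to a singleton.

The structure map $P\to Z_{i,r}$ sends $\bullet$ to $\varepsilon$ at each edge. This determines it, because $P$ is empty at all other small worlds.

We now interpret the variables of $\Gamma$, using (3).

- $\mathsf{reg}_q$ is the unique map to the terminal object.
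- $c$ is $\circ\in P(\{*\})$, and $c_\tau$ is $\bullet\in P(\{q,q'\})$.
- $d_{i,\tau}$ exists because $T_{i,\ell_i}$ is a singleton at every world including the edge of $\tau$.
- $\mathsf{end}_{i,q}$ is the family of restrictions of $(q,\varepsilon)$. It commutes with structure maps, because at each edge containing $q$ it is $\varepsilon$.

It remains to define
$$\mathsf{push}_{i,\ell}:\ Z_{i,1-p(\ell)}(w)\times T_{i,\ell}(w\cup\{*\})\longrightarrow Z_{i,p(\ell)}(w).$$
At large worlds there is only one map. At a small world that is not an edge, the second factor is $\{\circ\}$, and we send $((q,\sigma),\circ)$ to $(q,\ell\sigma)$. At an edge we put
$$(\sigma,f)\mapsto\begin{cases}\varepsilon&\text{if }\sigma=\varepsilon\text{ and }f=\bullet,\\ \ell\sigma&\text{otherwise.}\end{cases}$$

At an edge, $\circ=\bullet$ holds in $T_{i,\ell}(w\cup\{*\})$ exactly when $\ell=\ell_i$. So the result never ends in $\ell_i$. Structure maps are preserved, because $(\varepsilon,\bullet)\mapsto\varepsilon$.

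The only nontrivial naturality condition is from a one-element world to an edge. It says that $(\mathrm{red}(\sigma),\circ)$ is sent to $\mathrm{red}(\ell\sigma)$. There are three cases.

1. If $\sigma=\varepsilon$, both results are $\varepsilon$ when $\ell=\ell_i$, and both are $\ell$ otherwise.
2. If $\sigma$ is the single letter $\ell_i$, then $\ell\ne\ell_i$ by alternation, and both results are $\ell$.
3. Otherwise $\mathrm{red}(\sigma)\neq\varepsilon$, and both results are $\ell\,\mathrm{red}(\sigma)$.

At $z=g$, the term $\lambda x.?(c\,x[z])$ denotes $\circ$. By induction on $\sigma$, the term $\mathrm{st}_{i,q}(\sigma,y)$ therefore denotes $(q,\sigma)$ at $z=g$ and world $\{q\}$.

### 5.3 The register factors

In $O_j/\mathcal V$, for $j=1,2$, let $S$ be initial and let all $Z_{i,r}$ and $T_{i,\ell}$ be terminal. Every variable other than $\mathsf{reg}_q$ then has exactly one interpretation.

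Let $R=O_{j-1}$. Its structure map $O_j\to O_{j-1}$ is the identity where $\|w\|\le j-1$, and the unique map elsewhere.

By (3), $\mathsf{reg}_q$ must be a family of maps $O_j(w\cup\{q\})\to O_{j-1}(w)$. Again take the identity where $\|w\|\le j-1$, and the unique map elsewhere. This family is natural and commutes with structure maps.

This completes the interpretation of $\Gamma$ in $(\mathcal V,\mathcal C)$.

### 5.4 The observation

**Lemma 8.** There is a natural map $\chi:[\![\mathrm{Conf}]\!]\to O_2$ such that, for every configuration $\kappa$ with state $q$,
$$\chi_{\{q\}}[\![\lceil\kappa\rceil(y)]\!]=1\iff\kappa\sim\kappa_0.$$

*Proof.* Project to the stack factor and evaluate at $g$. It then suffices to define $\chi$ on $Z_{1,0}\times Z_{2,0}$. This presheaf is empty at $\emptyset$, and its elements at $\{q\}$ are exactly the configurations with state $q$.

At a small world $w$, give an element the value 1 if it is the restriction of a configuration $\kappa\sim\kappa_0$ with state in $w$. Give it the value 0 otherwise. This is natural provided that configurations with the same restriction to a small two-element world $w$ are connected.

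If $w$ is not an edge, distinct configurations have distinct restrictions. Suppose $w$ is the edge of $\tau=(q,q',\ell_1,\ell_2)$, and consider stack $i$. If $\ell_i=\varepsilon$, then $\mathrm{red}$ is the identity. If $\ell_i$ is a letter, it has parity $p_i(q)$, and parity gives three facts:

- $\mathrm{red}$ fixes every $(0,p_i(q))$-word;
- $\mathrm{red}$ is injective on $(0,p_i(q'))$-words;
- if a $(0,p_i(q'))$-word $\sigma'$ reduces to a $(0,p_i(q))$-word $\sigma$, then $\sigma'=\sigma\ell_i$.

So two configurations with the same restriction are equal or are joined by $\tau$. ∎

**Lemma 9.** Let $j\in\{1,2\}$ and let $\psi:[\![A]\!]\to O_j$ be natural. There is a natural map $\psi':[\![KA]\!]\to O_{j-1}$ such that, whenever $\|w\|\le j-1$,
$$\psi'_w[\![\nu_q y.a]\!]=\psi_{w\cup\{q\}}[\![a]\!],\qquad \psi'_w[\![\mathrm{ret}\,a]\!]=\psi_w[\![a]\!].$$

*Proof.* The component of an element of $[\![KA]\!]$ in the factor $O_j/\mathcal V$ is a function from $O_j^{[\![A]\!]}$ to $O_{j-1}$. Let $\psi'$ evaluate this function at the global element $\psi$. The first equation follows from (3) and the definition of $\mathsf{reg}_q$. The second follows from the definition of the structure map of $R$. ∎

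*Proof of Proposition 7.* Apply Lemma 9 twice, starting from $\chi$. For every $\kappa$ with state $q$,
$$\chi''_\emptyset[\![\mathrm{outer}(\kappa)]\!]=\chi'_{\{q\}}[\![\mathrm{ret}\,\lceil\kappa\rceil(y)]\!]=\chi_{\{q\}}[\![\lceil\kappa\rceil(y)]\!].$$
This is 1 for $\kappa_0$, and 0 for any $\kappa\not\sim\kappa_0$. By Fact A the terms are not equal. ∎

*Proof of Theorem 1.* Take the machine of Lemma 4. Put $A=KK\mathrm{Conf}$ and $t_u=\mathrm{outer}(\kappa_u)$. If $u=v$ in $M$, Lemmas 4 and 6 give $t_u=t_v$. Otherwise Lemma 4 and Proposition 7 give $t_u\ne t_v$.

Post's construction [16], applied to a universal Turing machine, gives a finitely presented monoid and a word whose equivalence class is $\Sigma_1^0$-complete. Provable equality is recursively enumerable, so the last assertion follows. ∎

The category $\mathcal V$ has coproducts, so Theorem 1 also holds for EEC extended with sums of value types.

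## 6. Affine logic

By intuitionistic affine logic we mean intuitionistic linear logic with $!$, additives and units, with its βη-equality [17], extended by weakening and the equations that make the tensor unit terminal. EEC translates into it by reading $A\to B$ as $!A\multimap B$ and $A\Rightarrow C$ as $!A\multimap C$.

This translation preserves equality. It does not reflect equality in general, even before weakening is added [1, §2]. So Theorem 2 needs a further argument.

We use Benton's semantics [18]. A symmetric monoidal adjunction $F\dashv G:\mathcal L\to\mathcal V$, where $\mathcal L$ is symmetric monoidal closed with finite products and coproducts, models intuitionistic linear logic with $!=FG$. It models affine logic if the tensor unit is terminal.

Such an adjunction also gives an EEC model $(\mathcal V,\mathcal L)$, with hom-objects $G(C\multimap D)$ and powers $FU\multimap C$. Suppose $GF\cong\mathrm{Id}$, and interpret a value atom $\alpha$ in $\mathcal L$ as $F[\![\alpha]\!]$. By induction, $G$ sends the linear interpretation of each value type to its EEC interpretation, and the interpretations of terms correspond under the adjunction. It therefore suffices to separate our terms in an EEC model of this kind.

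**Construction.** Start from the model $(\mathcal V,\mathcal C)$ of Section 5. Write $U\cdot C$ for copowers and $\mathrm{pt}\,C$ for the hom-object $\mathcal C(\top,C)$.

An object of $\mathcal L$ is a triple $(U,C,\pi)$ with $\pi:U\to\mathrm{pt}\,C$, or equivalently $\pi:U\cdot\top\to C$. A morphism to $(U',C',\pi')$ is a pair $f:U\to U'$, $h:C\to C'$ with $\mathrm{pt}(h)\,\pi=\pi'f$. Finite products and coproducts are componentwise.

The tensor is the pushout product
$$(U,C)\otimes(U',C')=\big(U\times U',\ \ U'\!\cdot C\ +_{(U\times U')\cdot\top}\ U\!\cdot C'\big).$$
Its unit is $(1,\top)$, which is terminal.

Copowers preserve pushouts. So a morphism from any bracketing of $\bigotimes_k(U_k,C_k,\pi_k)$ to $(U',C',\pi')$ consists of maps
$$f:\textstyle\prod_kU_k\to U',\qquad h_k:\big(\prod_{l\ne k}U_l\big)\cdot C_k\to C',$$
such that each $h_k$, precomposed with $\pi_k$, agrees with $\pi'f$. This description does not depend on order or bracketing, and it supplies coherent associativity and symmetry isomorphisms.

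Currying the case of two factors shows that the internal hom is
$$(U,C)\multimap(U',C')=(H,\ U\Rightarrow C'),$$
$$H=\{(f,h)\in U'^{\,U}\times\mathcal C(C,C')\mid \mathrm{pt}(h)\,\pi=\pi'f\}.$$
Its map to $\mathrm{pt}(U\Rightarrow C')=(\mathrm{pt}\,C')^U$ sends $(f,h)$ to $\pi'f$.

Let $G$ be the first projection. Its left adjoint $FU=(U,U\cdot\top)$ is strong monoidal, and $GF=\mathrm{Id}$. So $\mathcal L$ is a model of affine logic.

*Proof of Theorem 2.* The second projection $\mathcal L\to\mathcal C$ is an enriched functor preserving $\top$, $\&$, $0$ and powers. On hom-objects it is the projection $H\to\mathcal C(C,C')$. This is an isomorphism if $U$ is empty or if $\pi'$ is an isomorphism.

Interpret $S$ in $\mathcal L$ as $(\emptyset,[\![S]\!])$. Interpret every other computation atom $\gamma$ as $(\mathrm{pt}[\![\gamma]\!],[\![\gamma]\!],\mathrm{id})$. In every type $C\multimap D$ of Section 4, either $C=S$, or $D$ is an atom other than $S$, or $D$ is a product of such atoms. In each case the projection on hom-objects is an isomorphism.

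By induction, each value type of Section 4 has the same interpretation as before. Each computation type has its old interpretation as its second component. We may therefore keep the interpretation of $\Gamma$. Since the projection preserves the structure used, each $t_u$ keeps its denotation.

Thus $u\neq v$ in $M$ implies $t_u\ne t_v$ in affine logic. If $u=v$ in $M$, the terms are already equal in EEC. Both implications pass to every intermediate theory. ∎

## 7. Decidability with one unit

We now prove Theorem 3, for EEC as defined in [1], which has no sums of value types.

By Fact B, inhabitation reduces to inhabitation in the core. One application of the self-translation turns a 0-free judgement into a ⊤-free core judgement. Two applications do the same for a ⊤-free judgement. So it suffices to decide equality for ⊤-free core judgements.

### 7.1 Normal terms

**Lemma 10.** Every core term equals a *normal* term, that is, an $a$ or a $t$ of the following grammar:
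$$\begin{aligned}
n&::=x\mid\mathrm{fst}\,n\mid\mathrm{snd}\,n\mid n\,a\\
a&::=n\mid *\mid\langle a,a\rangle\mid\lambda x.a\mid\lambda^\circ z.t\\
N&::=z\mid\mathrm{fst}\,N\mid\mathrm{snd}\,N\mid N\,a\mid n[t]\\
t&::=N\mid\langle\rangle\mid\langle t,t\rangle\mid\lambda x.t\mid\mathrm{inl}\,t\mid\mathrm{inr}\,t\mid\ !a\otimes t\mid\ ?(t)\mid\mathrm{match}\ N\ \{t_j\}.
\end{aligned}$$

*Proof.* Reduce by β, and by the instances of (1) that move one elimination, other than $?$, into the branches of a $\oplus$- or $\otimes$-match.

To see that this terminates, erase linearity. Treat $1,\top,0$ as atoms and $*,\langle\rangle,?$ as variables. Send $!A\otimes C$ to $(A\times C)+(A\times C)$. Send its introduction to a left injection of a pair, and its elimination to a case expression with two identical branches.

Each step becomes a nonempty sequence of β-steps and permutative conversions in the simply typed λ-calculus with products and sums. That system is strongly normalising [19].

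Finally, use (2) to replace each elimination applied to $?(t)$ by $?(t)$. This shortens the term and creates no redex of the earlier kinds. The result lies in the grammar. ∎

By induction, the type of an $n$ or an $N$ is a subformula of the type of a variable in scope. Hence every type in a normal term is either 0 or a subformula of a type in its judgement.

Inhabitation depends only on the set of types in the context. So only finitely many judgements are relevant to a given one, and the inhabited ones can be computed as a least fixed point. This proves the inhabitation claim.

It also follows that a normal term of a ⊤-free judgement is ⊤-free throughout. From now on all syntax is core and ⊤-free.

### 7.2 Canonical forms

Canonical forms move each match as far outwards as possible. The *canonical neutrals* $n,N$ and *canonical forms* $a,V$ are:
$$\begin{aligned}
n&::=x\mid\mathrm{fst}\,n\mid\mathrm{snd}\,n\mid n\,a\\
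a&::=n\ (\text{of atomic type})\mid *\mid\langle a,a\rangle\mid\lambda x.a\mid\lambda^\circ z.V\\
N&::=z\mid\mathrm{fst}\,N\mid\mathrm{snd}\,N\mid N\,a\mid n[W]\\
V&::=W\mid\mathrm{match}\ N\ \{V_j\}\\
W&::=N\ (\text{of atomic type})\mid\mathrm{inl}\,W\mid\mathrm{inr}\,W\mid\ !a\otimes W\mid\langle V,V'\rangle\mid\lambda x.V .
\end{aligned}$$
Matches with no branches are included. There are two side conditions.

- In $\langle V,V'\rangle$, the components are not both matches on the same $N$.
- In $\lambda x.V$, if $V$ is a match on $N$, then $x$ is free in $N$.

A *tree* is a term built from leaves by matches on canonical neutrals. Thus a $V$ is a tree whose leaves are $W$s. By (1), a linear term applied to a tree can be pushed to the leaves.

Define operations on canonical forms by
$$\begin{aligned}
\mathrm{pair}(\mathrm{match}\ N\{V_j\},\ \mathrm{match}\ N\{V'_j\})&=\mathrm{match}\ N\{\mathrm{pair}(V_j,V'_j)\},\\
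\mathrm{lam}_x(\mathrm{match}\ N\{V_j\})&=\mathrm{match}\ N\{\mathrm{lam}_xV_j\}\quad\text{if $x$ is not free in }N.
\end{aligned}$$
In all other cases, let $\mathrm{pair}(V,V')=\langle V,V'\rangle$ and $\mathrm{lam}_xV=\lambda x.V$. The results are canonical. They are provably equal to $\langle V,V'\rangle$ and $\lambda x.V$, by the η-law for the type of $N$ followed by β.

**Lemma 11.** Every normal term equals a canonical form.

*Proof.* First, every canonical neutral equals a canonical form, its *expansion*. We argue by induction on its type. At atoms there is nothing to do.

- At $1$, $\times$, $\to$, $\&$ and $\Rightarrow$, apply the η-law and expand the resulting neutrals of smaller type. Use $\mathrm{pair}$ and $\mathrm{lam}$ in the last two cases.
- At a positive type, apply the η-law, expand the bound variables, and push the injections to the leaves.
- For $n:C\multimap D$, expand $z:C$ to a tree, replace each leaf $W$ by the expansion of $n[W]$, and abstract over $z$.

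Now argue by simultaneous induction on the grammar of Lemma 10. We show that each $n$ equals a canonical neutral, each $N$ equals a tree of canonical neutrals, and each $a$ or $t$ equals a canonical form.

Value constructs are handled by congruence. A neutral used as a term is expanded, leaf by leaf in the linear case. Linear pairs and abstractions use $\mathrm{pair}$ and $\mathrm{lam}$. Linear projections, applications, injections and matches are pushed to the leaves of the tree on which they act.

For $?(t)$, there is no $W$ of type 0. So the canonical form of $t$ is a tree with no leaves, and pushing $?$ through it gives a canonical form. ∎

**Lemma 12.** Canonical forms that are equal in EEC are identical, up to the names of bound variables.

*Proof.* We use normalisation by evaluation [20], in a category of algebras for the match operations.

*The model.* Let $\mathcal V$ be the category of set-valued functors on value contexts and injective, type-preserving renamings. Canonical neutrals and canonical forms are stable under these renamings.

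An *algebra* $\mathsf X$ is a family $\mathsf X_D\in\mathcal V$ indexed by computation types. For each canonical neutral $N$ of positive type in a context $\Gamma\mid z:D$, it has an operation
$$\mathrm{match}_N:\ \textstyle\prod_j\mathsf X_{D_j}(\Gamma_j)\to\mathsf X_D(\Gamma),$$
where $\Gamma_j\mid z:D_j$ are the contexts of the branches. The operations must commute with renaming. Algebras form a many-sorted variety $\mathcal C$, which is therefore complete, cocomplete and locally presentable.

For $U\in\mathcal V$, the family $(\mathsf X_D)^U$ is an algebra $U\Rightarrow\mathsf X$. Its operations act pointwise, weakening the argument from $U$ under a binder. Let $\mathcal C(\mathsf X,\mathsf X')$ be the subobject of $\prod_D(\mathsf X'_D)^{\mathsf X_D}$ consisting of the families that commute with the operations.

Maps $U\to\mathcal C(\mathsf X,\mathsf X')$ are then the same as homomorphisms $\mathsf X\to(U\Rightarrow\mathsf X')$, so $\mathcal C$ is enriched and has powers. The functor $U\Rightarrow(-)$ is accessible and preserves limits, so it has a left adjoint, which gives copowers. Since powers and copowers exist, products and coproducts are enriched.

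By Fact A, this is a model of the full calculus.

Let $\mathrm{Can}_C$ be the algebra whose elements over $\Gamma\mid z:D$ are the canonical forms $V$ of type $C$, with the syntactic match operations. It is the free algebra on the $W$s. Interpret a computation atom $\gamma$ as $\mathrm{Can}_\gamma$. Interpret a value atom as the functor of canonical neutrals of that type.

*Reflection and reification.* By induction on types we define natural maps $\uparrow$, from canonical neutrals to the model, and $\downarrow$, from the model to canonical forms. At a computation type, $\downarrow:[\![C]\!]\to\mathrm{Can}_C$ will be a homomorphism. Below, $x$ is fresh.

At atoms, $\uparrow$ is the inclusion and $\downarrow$ is the identity. At $1$ both are trivial. The next clauses are:

| Type | Reflection | Reification |
|---|---|---|
| $A\times B$ | ${\uparrow}n=({\uparrow}\mathrm{fst}\,n,{\uparrow}\mathrm{snd}\,n)$ | ${\downarrow}(u,v)=\langle{\downarrow}u,{\downarrow}v\rangle$ |
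| $A\to B$ | $({\uparrow}n)(u)={\uparrow}(n\,{\downarrow}u)$ | ${\downarrow}f=\lambda x.{\downarrow}f({\uparrow}x)$ |
| $C\multimap D$ | ${\uparrow}n=n^\sharp\circ{\downarrow}$ | ${\downarrow}h=\lambda^\circ z.{\downarrow}h({\uparrow}z)$ |
| $C\,\&\,D$ | ${\uparrow}N=({\uparrow}\mathrm{fst}\,N,{\uparrow}\mathrm{snd}\,N)$ | ${\downarrow}(u,v)=\mathrm{pair}({\downarrow}u,{\downarrow}v)$ |
| $A\Rightarrow C$ | $({\uparrow}N)(u)={\uparrow}(N\,{\downarrow}u)$ | ${\downarrow}f=\mathrm{lam}_x({\downarrow}f({\uparrow}x))$ |

Here $n^\sharp:\mathrm{Can}_C\to[\![D]\!]$ is the homomorphism extending $W\mapsto{\uparrow}(n[W])$, defined over all extensions of the context of $n$. The last two reifications are homomorphisms by the defining clauses of $\mathrm{pair}$ and $\mathrm{lam}$.

At a positive type, put ${\uparrow}N=\mathrm{match}_N(e_j)$. For $\oplus$, the $e_j$ are $\mathrm{inl}({\uparrow}z)$ and $\mathrm{inr}({\uparrow}z)$. For $\otimes$, the single $e_j$ is ${\uparrow}x\otimes{\uparrow}z$. For 0 there are none.

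Define $\downarrow$ at a positive type by its universal property. On $\mathrm{inl}\,v$, $\mathrm{inr}\,v$ and $u\otimes v$, it is the tree ${\downarrow}v$ with each leaf $W$ replaced by $\mathrm{inl}\,W$, $\mathrm{inr}\,W$ and $!({\downarrow}u)\otimes W$ respectively.

*Recovering a canonical form.* Write $|t|$ for the denotation of $t$ when every variable, including $z$, is assigned its own reflection. We show by simultaneous induction on the canonical grammar that
$$|n|={\uparrow}n,\qquad {\downarrow}|a|=a,\qquad |N|={\uparrow}N,\qquad {\downarrow}|V|=V.$$
Three cases are not immediate from the definitions.

- For $n[W]$, we have $|n[W]|=n^\sharp({\downarrow}|W|)=n^\sharp(W)={\uparrow}(n[W])$.
- For $\langle V,V'\rangle$ and $\lambda x.V$, reification gives $\mathrm{pair}(V,V')$ and $\mathrm{lam}_xV$. By the side conditions, these are the original terms.
- For $\mathrm{match}\ N\{V_j\}$, let $h$ be the homomorphism induced by the branches. The denotation is $h({\uparrow}N)=\mathrm{match}_N(h(e_j))=\mathrm{match}_N(|V_j|)$. Since $\downarrow$ is a homomorphism, it reifies to $\mathrm{match}\ N\{V_j\}$.

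A canonical form is therefore determined by its denotation, and the lemma follows from soundness. ∎

*Proof of Theorem 3.* Inhabitation was treated in §7.1. Given two terms of a ⊤-free core judgement, compute their canonical forms by Lemmas 10 and 11. By Lemma 12, the terms are equal exactly when these forms coincide. Fact B reduces the remaining cases to this one. ∎
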